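\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Perturbation of dense graphs without absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Im, Wang and Zhang proved that if $F$ is not a forest, then adding $G(n,p)$ with $p\ge cn^{-1/m_1(F)}$ to any $n$-vertex graph with $\eps n^2$ edges creates an $F$-factor with high probability, provided that $v_F$ divides $n$.
We give a short, self-contained proof of this theorem.
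The absorbing structure is replaced by one set of vertices, chosen to maximize a normalized count of forest factors.
The argument extends to $k$-uniform hypergraphs, which settles a problem left open by these authors.
We also recover their results on bounded degree graphs, Hamilton $\ell$-cycles and powers of tight Hamilton cycles.
\end{abstract}

\section{Introduction}

For $k\ge2$, a \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices.
In the binomial random $k$-graph $G^{(k)}(n,p)$, the $k$-subsets of an $n$-set are made edges independently, each with probability $p$; we write $G(n,p)$ when $k=2$.
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.
This paper is about the spanning subgraphs that appear when $G^{(k)}(n,p)$ is added to a dense $k$-graph.

\subsection{Thresholds in $G(n,p)$}
An \emph{$F$-factor} of a $k$-graph is a family of copies of $F$ whose vertex sets partition its vertex set.
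Write $v_F$ and $e_F$ for the numbers of vertices and edges of $F$, and put
\[
d(F):=\frac{e_F}{v_F-1},\qquad m_1(F):=\max\{d(B):B\subseteq F,\ v_B\ge2\}.
\]
Johansson, Kahn and Vu~\cite{JKV} showed that the threshold for an $F$-factor in $G^{(k)}(n,p)$ is $n^{-1/m_1(F)+o(1)}$.
For strictly balanced $F$, such as cliques, they found it to be $n^{-1/m_1(F)}(\log n)^{1/e_F}$.

\subsection{Randomly perturbed $k$-graphs}
Bohman, Frieze and Martin~\cite{BFM} began the study of $G\cup G(n,p)$, where $G$ is a given graph on the same vertex set.
If $G$ has linear minimum degree, then no logarithmic factor is needed.

\begin{theorem}[Balogh, Treglown and Wagner~\cite{BTW}]\label{thm:BTW}
For every graph $F$ with $e_F>0$ and every $\alpha>0$ there is $c>0$ with the following property.
If $v_F\mid n$, $G$ is an $n$-vertex graph with $\delta(G)\ge\alpha n$, and $p\ge cn^{-1/m_1(F)}$, then w.h.p.\ $G\cup G(n,p)$ has an $F$-factor.
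\end{theorem}

Chang, Han, Kohayakawa, Morris and Mota~\cite{CHKMM} proved the same statement for $k$-graphs $G$ of minimum vertex degree $\alpha n^{k-1}$, for a class of $k$-graphs $F$ that includes the $k$-partite ones.
Very recently, Chang, Han, Morris and Sun~\cite{CHMS} proved it under a linear minimum codegree condition when $F$ is a clique that is large in terms of $k$ (any clique, if $k=3$).
Both papers use absorption.

\subsection{Main results}
Han, Im, Wang and Zhang~\cite{HIWZ} discovered that, unless $F$ is a forest, Theorem~\ref{thm:BTW} needs only a lower bound on the number of edges of $G$.
Our main purpose is to give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.5]{HIWZ}}]\label{thm:factor}
For every graph $F$ that is not a forest and every $\eps>0$ there is $c>0$ with the following property.
If $v_F\mid n$, $G$ is an $n$-vertex graph with $e_G\ge\eps n^2$, and $p\ge cn^{-1/m_1(F)}$, then w.h.p.\ $G\cup G(n,p)$ has an $F$-factor.
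\end{theorem}

The hypergraph version was left open in~\cite{HIWZ}, and our proof gives it after two small changes.
A \emph{cycle} in a $k$-graph consists of $j\ge2$ distinct edges $e_1,\dots,e_j$ and distinct vertices $x_i\in e_i\cap e_{i+1}$, with indices modulo $j$.
A \emph{forest} is a $k$-graph with no cycle.

\begin{theorem}\label{thm:hyper}
For every $k$-graph $F$ that is not a forest and every $\eps>0$ there is $c>0$ with the following property.
If $v_F\mid n$, $G$ is an $n$-vertex $k$-graph with $e_G\ge\eps n^k$, and $p\ge cn^{-1/m_1(F)}$, then w.h.p.\ $G\cup G^{(k)}(n,p)$ has an $F$-factor.
\end{theorem}

We also reprove the remaining results of~\cite{HIWZ}, which relax the degree conditions in~\cite{BMPP,CHT,HZ}.
For these we follow the plan of~\cite{HIWZ}, with shorter calculations.

\begin{theorem}[{\cite[Theorem~1.6]{HIWZ}}]\label{thm:bounded}
For all $\Delta\ge2$ and $\eps>0$ there is $c>0$ with the following property.
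If $G$ and $H$ are $n$-vertex graphs with $e_G\ge\eps n^2$ and $\Delta(H)\le\Delta$, and $p\ge cn^{-2/(\Delta+1)}$, then w.h.p.\ $G\cup G(n,p)$ contains a copy of $H$.
\end{theorem}

Arrange $n$ vertices in a cyclic order.
The edges of a \emph{Hamilton $\ell$-cycle} are an interval of $k$ vertices and its shifts by multiples of $k-\ell$.
The edges of the \emph{$r$-th power of a tight Hamilton cycle} are the $k$-sets that lie in an interval of $k+r-1$ vertices.

\begin{theorem}[{\cite[Theorems~1.7 and~1.8]{HIWZ}}]\label{thm:cycles}
Let $k\ge2$ and $\eps>0$, and let $G$ be an $n$-vertex $k$-graph with $e_G\ge\eps n^k$.
\begin{enumerate}[$(i)$]
\item For $2\le\ell\le k-1$ there is $\eta=\eta(k,\eps)>0$ such that if $(k-\ell)\mid n$ and $p\ge n^{-(k-\ell)-\eta}$, then w.h.p.\ $G\cup G^{(k)}(n,p)$ has a Hamilton $\ell$-cycle.
\item For $r\ge2$ there is $\eta=\eta(k,r,\eps)>0$ such that if $p\ge n^{-1/\binom{k+r-2}{k-1}-\eta}$, then w.h.p.\ $G\cup G^{(k)}(n,p)$ contains the $r$-th power of a tight Hamilton cycle.
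\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:factor} in~\cite{HIWZ} builds absorbers from chains of modified copies of $F$, embeds them by supersaturation and a rooted embedding result based on Janson's inequality, and assembles them along Montgomery's template~\cite{Mont}.
We keep the idea of taking a forest from $G$ and completing it with random edges, but use none of these tools.
Instead we find a subset of $V(G)$ on which a uniformly random forest factor is spread (Lemma~\ref{lem:reservoir}).
Spread embeddings were applied to perturbed graphs by Nenadov and Pham~\cite{NP}, who obtained them from a blow-up lemma, and in~\cite{HIWZ} for Theorem~\ref{thm:cycles}.
Here we are free to choose the subset, and a maximization argument suffices.
It is modelled on the way Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} pass from a large set system to a spread link.

The whole proof of Theorem~\ref{thm:factor} is in Sections~\ref{sec:prelim} and~\ref{sec:factor} and the short appendix.
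It quotes no outside result beyond Markov's inequality.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $tH$ for the disjoint union of $t$ labelled copies of $H$, and $H\setminus E$ for the result of deleting a set $E$ of edges from $H$ while keeping all vertices.
An \emph{embedding} is an injection of vertex sets that sends edges to edges.
We set $m_1(H)=0$ if $H$ has no edges.
Otherwise the maximum defining $m_1(H)$ is attained by a connected subgraph, so $m_1(tH)=m_1(H)$.

We always assume that $n$ is large in terms of the constants, and all error probabilities depend only on $n$ and these constants.
We use $G_1$ and $G_2$ for independent copies of $G^{(k)}(n,p/2)$, coupled so that $G_1\cup G_2\subseteq G^{(k)}(n,p)$.

\subsection{Spreadness}
The following notions are from~\cite{FKNP} and~\cite{PSSS}, respectively.

\begin{definition}
A random set $A$ is \emph{$q$-spread} if $\mathbb P[S\subseteq A]\le q^{|S|}$ for every set $S$.
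A random injection $\varphi$ is \emph{$q$-vertex-spread} if, for every $s$, any $s$ distinct vertices receive any prescribed images with probability at most $q^s$.
\end{definition}

A uniformly random injection into an $N$-set is $(\ee/N)$-vertex-spread, because
$N(N-1)\cdots(N-s+1)\ge (N!)^{s/N}\ge(N/\ee)^s$.

An \emph{outcome} of a random object is a value that it takes with positive probability.
Let $X_p$ be the random set containing each element of $X$ independently with probability $p$.
We need a weak form of the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}; it is proved in the appendix.

\begin{proposition}\label{prop:fragment}
Consider a $q$-spread random subset of a finite set $X$ that always has at most $h$ elements.
Let $r\in\mathbb N$, $\alpha,\theta\in(0,1/2]$ and $p\ge \ee rq/(\alpha\theta)$.
With probability at least $1-2r\theta^{\max\{1,\alpha^rh\}}$, the set $X_p$ satisfies $|A\setminus X_p|\le\alpha^rh$ for some outcome $A$.
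\end{proposition}

All random edges will be found through the next lemma.
The count in its proof is that of Kelly, M\"uyesser and Pokrovskiy~\cite[Proposition~1.17]{KMP}.

\begin{lemma}\label{lem:embed}
For all $k\ge2$, $\Delta,K\ge1$ and $\mu,\delta,\eta>0$ there is $C>0$ with the following property.
Let $H$ be a $k$-graph with $\Delta(H)\le\Delta$ and $m_1(H)\le\mu$, and let $\varphi$ be a $(K/n)$-vertex-spread random injection of $V(H)$ into the vertex set $V$ of $G^{(k)}(n,p)$.
\begin{enumerate}[$(i)$]
\item If $p\ge Cn^{-1/\mu}$, then w.h.p.\ some outcome of $\varphi$ sends all but at most $\delta n$ edges of $H$ to edges of $G^{(k)}(n,p)$.
\item If $p\ge n^{-1/\mu+\eta}$, then w.h.p.\ some outcome of $\varphi$ embeds $H$ in $G^{(k)}(n,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View a nonempty set $S\subseteq\binom Vk$ as a $k$-graph without isolated vertices, say with $v\le k|S|$ vertices and $a$ components.
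If $S\subseteq\varphi(E(H))$, then $\varphi^{-1}$ embeds $S$ in $H$, and hence $|S|\le\mu(v-a)$.
There are at most $n^a(k\Delta)^{v-a}$ embeddings of $S$ in $H$: place one vertex of each component and reach the others along edges.
Each agrees with $\varphi^{-1}$ with probability at most $(K/n)^v$.
Thus
\[
\mathbb P[S\subseteq\varphi(E(H))]\le q^{|S|},\qquad\text{where } q:=(k\Delta K)^kn^{-1/\mu}.
\]
Apply Proposition~\ref{prop:fragment} to $\varphi(E(H))$ with $h=\Delta n$.
For $(i)$, take $r=1$, $\theta=1/2$ and $\alpha=\min\{\delta/\Delta,1/2\}$.
For $(ii)$, take $r=\lceil6/\eta\rceil$ and $\alpha=\theta=n^{-\eta/3}$, so that $\alpha^rh<1$.
\end{proof}

\section{$F$-factors in randomly perturbed graphs}\label{sec:factor}

\subsection{Outline of Theorem~\ref{thm:factor}}
Lemma~\ref{lem:embed}$(i)$ gives an almost spanning family of disjoint copies of $F$.
To finish with Lemma~\ref{lem:embed}$(ii)$ we need a polynomial margin in $p$.
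We gain it by letting $G$ supply a forest in each of the last copies.
The forest avoids a vertex $u$ of $F$, so any uncovered vertex can play the role of $u$, even one that is isolated in $G$.

\begin{lemma}\label{lem:forest}
If a graph $F$ is not a forest and $u\in V(F)$, then there is a forest $T\subseteq F$ on $V(F)\setminus\{u\}$ such that $m_1(F\setminus E(T))<m_1(F)$.
\end{lemma}

The copies of $T$ are taken from a set $W$ that is reserved in advance, and they use it up exactly.

\begin{lemma}\label{lem:reservoir}
Let $T$ be a forest on $\tau\ge1$ vertices, let $G$ be an $n$-vertex graph with $e_G\ge\eps n^2$, and put $\gamma=\eps^2/25$.
There are $t\in\mathbb N$ and $W\subseteq V(G)$ with $\gamma n\le|W|=\tau t\le\eps n/2$ such that $tT$ embeds in $G[W]$, and a uniformly random such embedding is $(\gamma^{-\tau}/n)$-vertex-spread.
\end{lemma}

The theorem follows quickly from these two lemmas.

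\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $m=v_F$ and $V=V(G)$, and let $c$ be large.
Take $u$ and $T$ from Lemma~\ref{lem:forest} and put $F'=F\setminus E(T)$.
Take $t$ and $W$ from Lemma~\ref{lem:reservoir}, so that $|W|=(m-1)t\le n/4$ and $t\ge\gamma n/m$.

\emph{First round.}
Since $|V\setminus W|=m(n/m-t)+t$, there is room in $V\setminus W$ for $n/m-t+\lfloor t/m\rfloor$ disjoint copies of $F$.
Apply Lemma~\ref{lem:embed}$(i)$ to a uniformly random injection of their union into $V\setminus W$, with $\mu=m_1(F)$ and $\delta=\gamma/(2m^2)$.
W.h.p.\ there is a placement in which at most $\delta n\le\lfloor t/m\rfloor$ copies have an edge missing from $G_1$.
Keep exactly $n/m-t$ of the intact copies.
They cover all of $V\setminus W$ except a set $R$ of $t$ vertices.

\emph{Second round.}
Condition on $G_1$ and define a random bijection $\varphi\colon V(tF')\to W\cup R$ as follows.
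On $V(tT)$ it is a uniformly random embedding of $tT$ in $G[W]$.
Independently, it maps the $t$ copies of $u$ to $R$ by a uniformly random bijection.
Then $\varphi$ is $(K/n)$-vertex-spread with $K=\max\{\gamma^{-(m-1)},\ee m/\gamma\}$.
As $0<m_1(F')<m_1(F)$, Lemma~\ref{lem:embed}$(ii)$ applies with $\mu=m_1(F')$ and $\eta=1/m_1(F')-1/m_1(F)$.
So w.h.p.\ some outcome of $\varphi$ embeds $tF'$ in $G_2$.
Every outcome also sends the edges of $tT$ to edges of $G$.
Hence $G\cup G_2$ has an $F$-factor on $W\cup R$, which completes the copies from the first round to an $F$-factor on $V$.
\end{proof}

\subsection{The forest}
The computation with unions below also appears in~\cite[Proposition~3.4]{HIWZ}.

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $\mu=m_1(F)>1$, and call $B\subseteq F$ \emph{tight} if $e_B=\mu(v_B-1)$.
If two tight subgraphs $B,B'$ share a vertex, then their union is tight, because
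\begin{equation}\label{eq:union}
e_{B\cup B'}=e_B+e_{B'}-e_{B\cap B'}\ge\mu(v_B+v_{B'}-v_{B\cap B'}-1)=\mu(v_{B\cup B'}-1).
\end{equation}

Choose an inclusion-minimal set $E\subseteq E(F-u)$ with $m_1(F\setminus E)<\mu$.
Such a set exists, since deleting all edges of $F-u$ leaves a forest.
By minimality, each $e\in E$ lies in a tight subgraph $B_e$ that contains no other edge of $E$.
Suppose that $e_1,\dots,e_j\in E$ form a cycle in this order.
Then $B_{e_1}\cup\dots\cup B_{e_{j-1}}$ is tight, and it contains both ends of $e_j$ but not $e_j$ itself.
Adding $e_j$ gives a subgraph $B$ of $F$ with $d(B)>\mu$, a contradiction.
So $T=(V(F)\setminus\{u\},E)$ is a forest.
\end{proof}

\subsection{The reserved set}

\begin{proof}[Proof of Lemma~\ref{lem:reservoir}]
For $U\subseteq V(G)$ of size divisible by $\tau$, let $f(U)$ be the number of embeddings of $(|U|/\tau)T$ in $G[U]$, with $f(\emptyset)=1$.
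Fix a multiple $w$ of $\tau$ with $\eps n/4\le w\le\eps n/2$.
Repeatedly deleting vertices of degree less than $\eps n$ from $G$ leaves a nonempty subgraph of minimum degree at least $\eps n$.
In it we can embed a $w$-vertex forest greedily, with at least $\eps n-w$ choices for each vertex.
Therefore
\begin{equation}\label{eq:count}
\sum_{|U|=w}f(U)\ge(\eps n/2)^w.
\end{equation}
The sum has at most $(\ee n/w)^w\le(4\ee/\eps)^w$ terms and $8\ee<25$, so some $w$-set $U$ has $f(U)>(\gamma n)^w$.

Among all sets whose size is at most $w$ and divisible by $\tau$, choose $W$ to maximize
\[
\frac{f(W)}{(\gamma n)^{|W|}},
\]
and let $t=|W|/\tau$.
The maximum exceeds $1$, so $W\ne\emptyset$ and $|W|^{|W|}\ge f(W)>(\gamma n)^{|W|}$.
Thus $|W|>\gamma n$.

Now prescribe the images of $s$ vertices of $tT$, lying in exactly $j\le s$ copies of $T$.
There are at most $n^{\tau j-s}$ ways to extend the prescription to an embedding of these $j$ copies in $G[W]$.
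If such an embedding has image $Z$, then it has $f(W\setminus Z)$ extensions to $tT$, and the choice of $W$ gives
\[
f(W\setminus Z)\le f(W)\,(\gamma n)^{-\tau j}.
\]
So a uniformly random embedding obeys the prescription with probability at most
$n^{\tau j-s}(\gamma n)^{-\tau j}\le(\gamma^{-\tau}/n)^s$.
\end{proof}

This completes the proof of Theorem~\ref{thm:factor}.
The remaining sections treat the other theorems.

\section{$F$-factors in randomly perturbed $k$-graphs}

Section~\ref{sec:factor} uses $k=2$ only in Lemma~\ref{lem:forest} and in~\eqref{eq:count}.
For $k\ge3$ the vertex $u$ can no longer be arbitrary, but one suitable vertex is enough.

\begin{lemma}\label{lem:hyperforest}
If a $k$-graph $F$ is not a forest, then there are $u\in V(F)$ and a forest $T\subseteq F$ on $V(F)\setminus\{u\}$ such that $m_1(F\setminus E(T))<m_1(F)$.
\end{lemma}

\begin{proof}
A cycle with $j$ edges spans at most $(k-1)j$ vertices, so $\mu:=m_1(F)>1/(k-1)$.
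Call the inclusion-minimal subgraphs $B$ with $e_B=\mu(v_B-1)>0$ \emph{blocks}.
Each block has at least $k+1$ vertices.
If two blocks share an edge, then equality must hold in~\eqref{eq:union}, so $d(B\cap B')=\mu$ and the blocks coincide.
Thus the union of distinct blocks $B_1,\dots,B_j$ has $\mu\sum_i(v_{B_i}-1)$ edges, and so
\begin{equation}\label{eq:blocks}
v_{B_1\cup\dots\cup B_j}\ge1+\sum_{i=1}^j(v_{B_i}-1)\ge1+kj.
\end{equation}
Let $E$ consist of one edge from each block, so that $m_1(F\setminus E)<\mu$.
Applying~\eqref{eq:blocks} to all the blocks shows that some vertex $u$ lies in no edge of $E$.
Suppose that $e_1,\dots,e_j\in E$ form a cycle, and let $B_i$ be the block containing $e_i$.
Each of $B_2,\dots,B_{j-1}$ meets the union of its predecessors, and $B_j$ does so in at least two vertices.
Then $B_1\cup\dots\cup B_j$ has at most $\sum_i(v_{B_i}-1)$ vertices, contrary to~\eqref{eq:blocks}.
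\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
It remains to check~\eqref{eq:count} when $e_G\ge\eps n^k$.
Deleting vertices of degree less than $\eps n^{k-1}$ leaves a nonempty subgraph of minimum degree at least $\eps n^{k-1}$, which has at least $\eps n$ vertices.
Each component of a forest can be grown from one vertex by adding edges that meet the earlier part in exactly one vertex.
In a greedy embedding, the first vertex of a component has at least $\eps n-w\ge\eps n/2$ possible images.
The $k-1$ new vertices of an edge have at least $\eps n^{k-1}-wn^{k-2}\ge(\eps n/2)^{k-1}$.
This gives~\eqref{eq:count}.
The rest of Section~\ref{sec:factor} applies unchanged, with Lemma~\ref{lem:hyperforest} in place of Lemma~\ref{lem:forest}.
\end{proof}

\section{Spanning bounded degree graphs in randomly perturbed graphs}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Write $H$ as the disjoint union of $sK_{\Delta+1}$ and a $K_{\Delta+1}$-free graph $H'$.
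Let $B\subseteq H'$ have $v\ge2$ vertices.
Then $d(B)\le\Delta/2$ if $v\le\Delta$, $d(B)\le\frac{\Delta+1}2-\frac1\Delta$ if $v=\Delta+1$, and $d(B)\le\frac{\Delta v}{2(v-1)}$ if $v\ge\Delta+2$.
Hence $m_1(H')\le\frac{\Delta+1}2-\frac1{2\Delta+2}$.
By Lemma~\ref{lem:embed}$(ii)$ for a uniformly random injection, $G(n,p/2)$ w.h.p.\ contains $H'$ inside any one given set of at least $\max\{v_{H'},\eps n/2\}$ vertices.

If $v_{H'}\le\eps n/2$, find $H'$ in $G_1$.
The other vertices span at least $\eps n^2/2$ edges of $G$, so by Theorem~\ref{thm:factor} they w.h.p.\ carry a $K_{\Delta+1}$-factor of $G\cup G_2$.
If $v_{H'}>\eps n/2$, apply Lemma~\ref{lem:embed}$(i)$ with $\delta=\eps/(4\Delta+4)$ to a uniformly random injection of $\lfloor n/(\Delta+1)\rfloor K_{\Delta+1}$.
W.h.p.\ this gives $s$ disjoint copies of $K_{\Delta+1}$ in $G_1$, and $G_2$ contains $H'$ on the other vertices.
\end{proof}

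\section{Hamilton $\ell$-cycles and powers of tight cycles in randomly perturbed $k$-graphs}

For both parts of Theorem~\ref{thm:cycles} it suffices to take a matching from $G$.

\begin{lemma}\label{lem:matching}
Fix $k,\Delta$ and $\eps,\mu,\eta>0$.
Let $G,H$ be $n$-vertex $k$-graphs with $e_G\ge\eps n^k$ and $\Delta(H)\le\Delta$.
Suppose that a matching $M\subseteq E(H)$ covers at most $\eps n/2$ vertices and satisfies $m_1(H\setminus M)\le\mu$.
If $p\ge n^{-1/\mu+\eta}$, then w.h.p.\ $G\cup G^{(k)}(n,p)$ contains a copy of $H$.
\end{lemma}

\begin{proof}
Map the edges of $M$ in turn, each to a uniformly random ordered edge of $G$ disjoint from the earlier images.
There are always at least $\eps n^k/2$ choices, so $j\ge1$ vertices of the current edge receive prescribed images with conditional probability at most $2/(\eps n^j)$.
Map the remaining vertices, of which there are at least $n/2$, by a uniformly random bijection.
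The resulting map is $(K/n)$-vertex-spread with $K=\max\{2/\eps,2\ee\}$.
Apply Lemma~\ref{lem:embed}$(ii)$ to $H\setminus M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Put $L=\lceil2k/\eps\rceil$.
In each part, $M$ will be a matching of at most $n/L$ edges, so it covers at most $\eps n/2$ vertices.

$(i)$ Let $a=k-\ell$, let $H$ be a Hamilton $\ell$-cycle with edges $e_1,\dots,e_{n/a}$ in cyclic order, and let $M=\{e_i:L\mid i\}$.
Take $B\subseteq H\setminus M$ with $e_B>0$ and split its edges into $b$ maximal runs of consecutive edges.
Each run has fewer than $2L$ edges, so $b\ge e_B/(2L)$.
Call the last $a$ vertices of an edge its \emph{tail}; the tails partition $V(H)$.
The first edge of each run contains a vertex from the tail of the preceding edge, which is not an edge of $B$.
Hence $v_B\ge ae_B+b$.
If $b=1$, we even have $v_B\ge ae_B+\ell\ge ae_B+2$.
In either case $v_B-1\ge ae_B+b/2\ge(a+\frac1{4L})e_B$.
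Apply Lemma~\ref{lem:matching} with $1/\mu=a+\frac1{4L}$ and $\eta=\frac1{8L}$.

$(ii)$ Let $H$ be the $r$-th power of a tight cycle on $x_1,\dots,x_n$, and let $M$ consist of the edges $\{x_{i-k+1},\dots,x_i\}$ with $L\mid i$.
Every vertex is the last vertex of exactly $D:=\binom{k+r-2}{k-1}\ge2$ edges of $H$.
Let $B\subseteq H\setminus M$ have $v\ge2$ vertices.
If $x_i\in V(B)$, and either $L\mid i$ or $x_{i-1}\notin V(B)$, then $x_i$ is last in at most $D-1$ edges of $B$.
Walking backwards from any vertex of $B$, we reach such a vertex in fewer than $2L$ steps.
So $e_B\le(D-\frac1{2L})v$, which gives $d(B)\le D-\frac1{4L}$ when $v\ge4LD$.

If $v<4LD$, then $V(B)$ misses an interval of $k+r-1$ vertices.
List $V(B)$ starting after this interval.
The first vertex is last in no edge of $B$, and the second is last in at most one.
Thus $e_B\le D(v-1)-1$, and $d(B)\le\mu:=D-\frac1{4LD}$.
So $m_1(H\setminus M)\le\mu$, and we apply Lemma~\ref{lem:matching} with $\eta=\frac12(\frac1\mu-\frac1D)$.
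\end{proof}

\section{Concluding Remarks}

Every forest is $k$-partite, so the forests excluded from Theorem~\ref{thm:hyper} are covered, under a minimum vertex degree condition, by~\cite[Theorem~1.3]{CHKMM}.
Together the two results extend Theorem~\ref{thm:BTW} to all $k$-graphs $F$ with $e_F>0$ and all hosts of minimum vertex degree at least $\alpha n^{k-1}$.
In particular, the restrictions on the clique size in~\cite{CHMS} can be removed.
For small $\eps$, the order of $p$ in Theorem~\ref{thm:hyper} cannot be lowered, as is shown by the $k$-graph of all $k$-sets that meet a fixed set of small linear size~\cite[Section~3.1]{CHKMM}.

\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
{\em Ann. of Math. (2)}, 194(3):795--815, 2021.

\bibitem{BTW}
J.~Balogh, A.~Treglown, and A.~Z. Wagner.
Tilings in randomly perturbed dense graphs.
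{\em Combin. Probab. Comput.}, 28(2):159--176, 2019.

\bibitem{BFM}
T.~Bohman, A.~Frieze, and R.~Martin.
How many random edges make a dense graph Hamiltonian?
{\em Random Structures \& Algorithms}, 22(1):33--42, 2003.

\bibitem{BMPP}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person.
Embedding spanning bounded degree graphs in randomly perturbed graphs.
{\em Mathematika}, 66(2):422--447, 2020.

\bibitem{CHKMM}
Y.~Chang, J.~Han, Y.~Kohayakawa, P.~Morris, and G.~O. Mota.
Factors in randomly perturbed hypergraphs.
{\em Random Structures \& Algorithms}, 60(2):153--165, 2022.

\bibitem{CHMS}
Y.~Chang, J.~Han, P.~Morris, and L.~Sun.
Clique-factors in randomly perturbed hypergraphs.
arXiv:2610.41340, 2026.

\bibitem{CHT}
Y.~Chang, J.~Han, and L.~Thoma.
On powers of tight Hamilton cycles in randomly perturbed hypergraphs.
{\em Random Structures \& Algorithms}, 63(3):591--609, 2023.

\bibitem{FKNP}
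K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
Thresholds versus fractional expectation-thresholds.
{\em Ann. of Math. (2)}, 194(2):475--495, 2021.

\bibitem{HIWZ}
J.~Han, S.~Im, B.~Wang, and J.~Zhang.
Perturbation of dense graphs.
arXiv:2508.18042, 2025.

\bibitem{HZ}
J.~Han and Y.~Zhao.
Hamiltonicity in randomly perturbed hypergraphs.
{\em J. Combin. Theory Ser. B}, 144:14--31, 2020.

\bibitem{JKV}
A.~Johansson, J.~Kahn, and V.~Vu.
Factors in random graphs.
{\em Random Structures \& Algorithms}, 33(1):1--28, 2008.

\bibitem{KMP}
T.~Kelly, A.~M\"uyesser, and A.~Pokrovskiy.
Optimal spread for spanning subgraphs of Dirac hypergraphs.
{\em J. Combin. Theory Ser. B}, 169:507--541, 2024.

\bibitem{Mont}
R.~Montgomery.
Spanning trees in random graphs.
{\em Adv. Math.}, 356:106793, 2019.

\bibitem{NP}
R.~Nenadov and H.~T. Pham.
Spread blow-up lemma with an application to perturbed random graphs.
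arXiv:2410.06132, 2024.

\bibitem{PV}
B.~Park and J.~Vondr\'ak.
A simple proof of the non-uniform Kahn--Kalai conjecture.
arXiv:2306.12576, 2023.

\bibitem{PP}
J.~Park and H.~T. Pham.
A proof of the Kahn--Kalai conjecture.
{\em J. Amer. Math. Soc.}, 37(1):235--243, 2024.

\bibitem{PSSS}
H.~T. Pham, A.~Sah, M.~Sawhney, and M.~Simkin.
A toolkit for robust thresholds.
arXiv:2210.03064, 2022.

\bibitem{TV}
P.~Tran and V.~Vu.
A short proof of Kahn--Kalai conjecture.
arXiv:2303.02144, 2023.

\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:fragment}}

This is the fragment argument of Park and Pham~\cite{PP}, in the simplified form of~\cite{PV,TV}.

\begin{proof}
Let $\rho=p/r$, and let $Y_1,\dots,Y_r$ be independent copies of $X_\rho$, coupled so that their union lies in $X_p$.
Let $\mathcal A_0$ be the family of outcomes of the given random set.
For $i=1,\dots,r$, take the inclusion-minimal members of $\{A\setminus Y_i:A\in\mathcal A_{i-1}\}$.
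Those of size at most $\alpha^ih$ form $\mathcal A_i$, and the others form $\mathcal B_i$.

Each member of $\mathcal A_r$ equals $A\setminus(Y_1\cup\dots\cup Y_r)$ for some $A\in\mathcal A_0$, so we are done unless $\mathcal A_r$ is empty.
In that case every outcome contains a member of some $\mathcal B_i$, and spreadness gives
\[
Z:=\sum_{i=1}^r\sum_{B\in\mathcal B_i}q^{|B|}\ge1.
\]
By Markov's inequality it suffices to bound $\mathbb EZ$.

Fix $i$ and an integer $j>\alpha^ih$, and condition on $\mathcal A_{i-1}$.
For each $U\subseteq X$ that contains a member of $\mathcal A_{i-1}$, fix one such member $A_U$.
Consider the pairs $(Y,B)$ such that $B$ is a $j$-element member of $\mathcal B_i$ when $Y_i=Y$.
For such a pair put $U=Y\cup B$.
Then $A_U$ is defined and $A_U\setminus Y\subseteq B$, so minimality forces $B=A_U\setminus Y\subseteq A_U$.
Since $Y=U\setminus B$, each $U$ arises from at most
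\[
\binom{|A_U|}{j}\le\Big(\frac{\ee\alpha^{i-1}h}{j}\Big)^j\le\Big(\frac{\ee}{\alpha}\Big)^j
\]
pairs.
Also $\mathbb P[Y_i=Y]\le\rho^{-j}\,\mathbb P[Y_i=U]$.
Summing over the pairs, the expected number of $j$-element members of $\mathcal B_i$ is at most $(\ee/(\alpha\rho))^j\le(\theta/q)^j$.
Therefore
\[
\mathbb EZ\le\sum_{i=1}^r\sum_{j>\alpha^ih}\theta^j\le2r\theta^{\max\{1,\alpha^rh\}}.\qedhere
\]
\end{proof}

\end{document}
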